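\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\PGD}{\mathsf{P}_{\mathsf{GD}}}
\newcommand{\PS}{\mathsf{P}_{\sigma}}
\newcommand{\gGD}{\gamma_{\mathsf{GD}}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tGD}{t^{\mathsf{GD}}_{\mathrm{mix}}}
\newcommand{\tSS}{t^{\mathsf{SS}(\sigma)}_{\mathrm{mix}}}
\newcommand{\E}{\mathbb{E}_{\pi}}

\title{A Short Proof of the Comparison Theorems for\\ Systematic and Random Scan Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Gibbs sampler} can visit the $n$ sites of a system at random (Glauber dynamics) or in a fixed cyclic order (the systematic scan). Gaitonde and Mossel proved that if Glauber dynamics mixes in $t$ steps, then every scan mixes in $O(nt\log(1/\pi_{\min}))$ sweeps. They also showed that this is tight up to the logarithm, and that a polynomial bound holds in the reverse direction. We give short, self-contained proofs of all three statements. Both comparisons come from one Pythagorean identity, and tightness comes from applying a single sweep to one explicit function. The simpler argument also improves the reverse bound for a scan that mixes in $t$ sweeps, from $\widetilde O(n^6t^4)\log(1/\pi_{\min})$ to the optimal $O(nt\log(1/\pi_{\min}))$.
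\end{abstract}

\section{Introduction}

Many distributions $\pi$ of interest live on a product space $\mathcal{X}=\mathcal{X}_1\times\ldots\times\mathcal{X}_n$ that is too large to enumerate, although the law of one coordinate given the rest is easy to compute. The \emph{Gibbs sampler}~\cite{GG} exploits this by repeatedly selecting a site and redrawing it from its conditional law. \emph{Glauber dynamics} selects a uniformly random site at each step, while the \emph{systematic scan} sweeps through the sites in a fixed order.

Either rule can beat the other by a polynomial factor~\cite{RR,HDMR}. Gaitonde and Mossel~\cite{GM} determined how much slower the scan can be, and proved a polynomial bound on how much faster it can be. In this work, we simplify both results:
\begin{enumerate}
\item We prove their main theorem, including its tightness, from first principles. The comparison of spectral gaps takes one displayed line. The matching lower bound, previously a concentration argument for a renewal process, reduces to the identity $e^{\mathrm{i}\theta}+e^{-\mathrm{i}\theta}=2\cos\theta$.
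\item We prove their converse by iterating one inequality. This needs no lower bound on the spectral gap of the scan, and it gives the optimal dependence on all parameters.
\end{enumerate}

\subsection{Background and Our Results}

Write $\tGD(\varepsilon)$ for the mixing time of Glauber dynamics, counted in single-site updates. Write $\tSS(\varepsilon)$ for that of the scan with order $\sigma$, counted in full sweeps. Let $\pi_{\min}$ be the least nonzero value of $\pi$. The following is the main theorem of~\cite{GM}, with explicit constants.

\begin{theorem}[{\cite[Theorem 1.1]{GM}}]
\label{thm:main}
For every distribution $\pi$ on a product of $n$ finite sets, every order $\sigma$, and every $0<\varepsilon\le1$,
\[
\tSS(\varepsilon)\le 4(n+1)\,\tGD(1/4)\log\left(\frac{1}{\varepsilon\pi_{\min}}\right).
\]
This is tight up to the logarithm: for every $n$, there is a distribution on $\{0,1\}^n$ with $\tGD(1/4)\le 3n$ and $\tSS(1/4)\ge n^2/160$ for all $\sigma$.
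\end{theorem}

In the other direction, \cite[Theorem 1.2]{GM} bounds $\tGD(\varepsilon)$ by a polynomial in $n$ and $t=\tSS(1/10)$, times the same logarithm. Their proof gives $\widetilde O(n^6t^4)$, or $\widetilde O(n^4t^4)$ if every order mixes within $t$ sweeps. We show that the two chains can simply be exchanged in the upper bound of Theorem~\ref{thm:main}. Since $\tSS(1/4)\le\tSS(1/10)$, this implies both of their bounds.

\begin{theorem}
\label{thm:converse}
For all $\pi$, $\sigma$ and $\varepsilon$ as in Theorem~\ref{thm:main},
\[
\tGD(\varepsilon)\le 12n\,\tSS(1/4)\log\left(\frac{1}{\varepsilon\pi_{\min}}\right).
\]
\end{theorem}

\subsection{Overview of Techniques}

A site update acts on functions as an orthogonal projection $\sfP$. For any $f$ and $g$, the Pythagorean theorem gives
\[
\|f-\sfP f\|^2\;\le\;\|f-\sfP g\|^2\;\le\;\|f-\sfP f\|^2+\|f-g\|^2 .
\]
We fix $f$ and let $g$ follow the trajectory of $f$ under the scan. Each of the two inequalities then yields one comparison.

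\medskip\noindent\textbf{From Glauber Dynamics to Scans.}
If Glauber dynamics has a spectral gap, then a typical site update moves $f$. By the left inequality, the trajectory is at least that far from $f$ just after this site is updated. The squared lengths of its steps add up to the loss in squared norm, so the sweep contracts $f$.

\medskip\noindent\textbf{From Scans to Glauber.}
By the right inequality, the \emph{squared} distance from $f$ grows at most linearly in the number of sweeps, at a rate given by the Glauber Dirichlet form of $f$. Once the scan has mixed, every mean-zero unit vector has moved a constant distance, so this rate cannot be small. Working with the whole run avoids the main obstacle in~\cite{GM}, which was to deduce contraction in \emph{one} sweep from the mixing of a non-reversible chain.

\medskip\noindent\textbf{Tightness.}
In the example of Roberts and Rosenthal~\cite{RR}, a sweep computes a running average. On a function whose values are consecutive $(n+1)$st roots of unity, it acts as a rotation up to a pointwise error $O(1/n^2)$. Pointwise errors at worst add, so this function survives for $\Omega(n^2)$ sweeps.

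\medskip\noindent\textbf{Organization.}
Section~\ref{sec:related} compares these arguments with earlier ones. Section~\ref{sec:prelim} proves the standard facts that we use. Section~\ref{sec:proof} contains the two comparisons, and Section~\ref{sec:opt} the matching examples. No cited result is used in a proof.

\subsection{Related Work}
\label{sec:related}

The spectral comparison of~\cite{GM} sharpened that of Chlebicka, {\L}atuszy\'nski, and Miasojedow~\cite{CLM}. Kwon~\cite{Kwon} has since observed that it also follows from the detectability lemma of Anshu, Arad, and Vidick~\cite{AAV}. That lemma is proved by peeling projections off the product one at a time, an argument also used by Blanca and Rafid~\cite{BR}. We replace the peeling by the fact that a projection is a nearest point. Badea and Seifert~\cite[Theorem 3.3]{BS} use this same step, but bound each increment separately and lose a factor of $n$. We instead sum the squared increments, as in~\cite{AAV,GM}. Estimates of this kind are familiar in the analysis of projection algorithms~\cite{BB,RZ}, and we claim no new inequality here. The saving in this step is substantial relative to~\cite{GM} and small relative to~\cite{AAV}. Our main simplifications are in the other two parts.

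The longest part of the proof of Theorem~\ref{thm:main} has been its tightness. The only complete proof we know is in~\cite[Section 4]{GM}, following a sketch in~\cite{RR}. It introduces two sequences of stopping times, locates the last renewal by Chebyshev's inequality, and controls the position at that random index by Kolmogorov's maximal inequality. Kwon~\cite{Kwon} finds the asymptotic operator-norm gap of the same example, but for a non-reversible chain this does not by itself give the mixing lower bound. Our lower bound is a deterministic calculation for one sweep. The general method of complex or approximate eigenfunctions comes from card shuffling~\cite{Wilson,MPS,Jonasson,NN}. What we add is the test function, for which no variance estimate is needed.

For the converse, \cite{GM} expands a power of the Glauber kernel into random words, finds a scan inside most of them, and bounds the effect of the extra letters. Kwon~\cite{Kwon} replaces these steps by the quantum union bound~\cite{Gao,OV}, obtaining the sharp comparison of spectral gaps. To reach mixing times from that comparison, one still uses a theorem of Chatterjee~\cite{Chatterjee} and the singular value estimate of~\cite[Lemma 2.1]{GM}; the result is $O(n^2t^2)$ times the logarithm. We use neither, and need only the more elementary inequality behind Sen's non-commutative union bound~\cite{Sen}. The point is to apply it to all $t$ sweeps at once. We have not seen Theorem~\ref{thm:converse} stated before.

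\section{Preliminaries}
\label{sec:prelim}

\subsection{Markov Chains, Gibbs Samplers and Linear Algebra}

All chains run on the support $\Omega$ of $\pi$, where the conditional laws are defined. If $|\Omega|=1$, every mixing time is zero. We therefore assume $|\Omega|\ge2$, so that $\pi_{\min}\le1/2$. Real functions on $\Omega$ carry the inner product $\langle f,g\rangle=\E[fg]$ with norm $\|\cdot\|$, and $L^2_0$ is the subspace of mean-zero functions. The update at site $j$ is the Markov kernel
\[
\sfP_jf(\bm x)=\mathbb{E}_{X\sim\pi}[f(X)\mid X_{i}=x_{i}\text{ for all }i\ne j].
\]
As a conditional expectation, it restricts to an orthogonal projection on $L^2_0$. The kernels of Glauber dynamics and of the scan are
\begin{equation}
\label{eq:kernels}
\PGD=\frac1n\sum_{j=1}^n\sfP_j,\qquad \PS=\sfP_{\sigma(n)}\cdots\sfP_{\sigma(1)}.
\end{equation}
We keep this notation for any orthogonal projections $\sfP_1,\ldots,\sfP_n$ on a Hilbert space. The operator $\PGD$ is always self-adjoint and positive semidefinite.

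For an orthogonal projection $\sfP$, the vectors $f-\sfP f$ and $\sfP(f-g)$ are orthogonal, so
\[
\|f-\sfP g\|^2=\|f-\sfP f\|^2+\|\sfP(f-g)\|^2.
\]
The last term lies between $0$ and $\|f-g\|^2$, which gives
\begin{equation}
\label{eq:key}
\|f-\sfP f\|^2\;\le\;\|f-\sfP g\|^2\;\le\;\|f-\sfP f\|^2+\|f-g\|^2 .
\end{equation}
Taking $g=0$ in the identity gives
\begin{equation}
\label{eq:loss}
\|f-\sfP f\|^2=\|f\|^2-\|\sfP f\|^2 .
\end{equation}
Since $\|\sfP f\|^2=\langle f,\sfP f\rangle$, every unit vector $f$ therefore satisfies
\begin{equation}
\label{eq:dirichlet}
\sum_{j=1}^n\|f-\sfP_jf\|^2=n\bigl(1-\langle f,\PGD f\rangle\bigr).
\end{equation}

\subsection{Mixing Times}

For a Markov kernel $\sfK$ on $\Omega$ with $\pi\sfK=\pi$, define
\[
d(\sfK)=\max_{x\in\Omega}\frac12\sum_{y\in\Omega}|\sfK(x,y)-\pi(y)|,
\qquad
t^{\sfK}_{\mathrm{mix}}(\varepsilon)=\min\{t\ge0:d(\sfK^t)\le\varepsilon\},
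\]
where $\min\emptyset=\infty$. Note that $t^{\sfK}_{\mathrm{mix}}(1/4)\ge1$, because $d(\sfK^0)=1-\pi_{\min}\ge1/2$. Let $\|\sfK\|_{\op}\le1$ be the operator norm of $\sfK$ on $L^2_0$. The \textbf{spectral gap} is $\gamma_{\sfK}=1-\|\sfK\|_{\op}$, written $\gGD$ and $\gamma_\sigma$ for the kernels in~\eqref{eq:kernels}. By the triangle inequality, every real or complex function $f$ satisfies
\begin{equation}
\label{eq:sup}
\|\sfK f\|_\infty\le\|f\|_\infty,\qquad \|\sfK f-\E f\|_\infty\le2d(\sfK)\|f\|_\infty .
\end{equation}

The next lemma is standard in substance~\cite{Fill,LP}.

\begin{lemma}
\label{lem:mixing}
Let $\sfK$ be a Markov kernel on $\Omega$ with $\pi\sfK=\pi$.
\begin{enumerate}
\item[(a)] $\|\sfK\|_{\op}^2\le2d(\sfK)$.
\item[(b)] If $\gamma_{\sfK}>0$ and $0<\varepsilon\le1$, then $t^{\sfK}_{\mathrm{mix}}(\varepsilon)\le\gamma_{\sfK}^{-1}\log(1/(\varepsilon\pi_{\min}))$.
\end{enumerate}
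\end{lemma}

\begin{proof}
(a) The adjoint $\sfK^*(x,y)=\pi(y)\sfK(y,x)/\pi(x)$ is also a Markov kernel preserving $\pi$. Choose a nonzero $f\in L^2_0$ with $\sfK^*\sfK f=\|\sfK\|_{\op}^2f$. By~\eqref{eq:sup},
\[
\|\sfK\|_{\op}^2\|f\|_\infty\le\|\sfK f\|_\infty\le2d(\sfK)\|f\|_\infty .
\]

(b) Let $t$ be the integer part of the claimed bound, so that $e^{-\gamma_{\sfK}t}\le e\varepsilon\pi_{\min}$. Fix $x$, let $h(y)$ be the sign of $\sfK^t(x,y)-\pi(y)$, and put $g=h-\E h$. Then $g\in L^2_0$ and $\|g\|\le1$, so
\[
\sum_y|\sfK^t(x,y)-\pi(y)|=\sfK^tg(x)\le\frac{\|\sfK^tg\|}{\sqrt{\pi_{\min}}}\le\frac{e^{-\gamma_{\sfK}t}}{\sqrt{\pi_{\min}}}\le e\varepsilon\sqrt{\pi_{\min}}\le2\varepsilon.\qedhere
\]
\end{proof}

\section{Spectral Comparisons of Scans}
\label{sec:proof}

In the two theorems of this section, $\sfP_1,\ldots,\sfP_n$ are orthogonal projections on an arbitrary Hilbert space $\mathcal H$, and $\|\cdot\|_{\op}$ is the operator norm on $\mathcal H$. The corollaries apply them to the site updates on $\mathcal H=L^2_0$.

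\subsection{From Glauber to All Scans}

We treat any sequence of updates that visits every site. The statement below is \cite[Theorem 3.1]{GM} with a factor of $8$ removed from the denominator, so it also serves for their application to pseudorandom sequences.

\begin{theorem}
\label{thm:word}
Suppose $\|\PGD\|_{\op}\le1-\delta$. Let $i_1,\ldots,i_L\in[n]$, and suppose that each $j\in[n]$ occurs in this sequence, say at position $k_j$. Then
\[
\|\sfP_{i_L}\cdots\sfP_{i_1}\|_{\op}^2\le1-\frac{n\delta}{\sum_{j=1}^nk_j}.
\]
\end{theorem}

We first deduce the mixing bound.

\begin{corollary}[Theorem~\ref{thm:main}, upper bound]
\label{cor:main}
For every order $\sigma$, we have $\gamma_\sigma\ge\gGD/(n+1)$, and for $0<\varepsilon\le1$,
\[
\tSS(\varepsilon)\le4(n+1)\,\tGD(1/4)\log\left(\frac1{\varepsilon\pi_{\min}}\right).
\]
\end{corollary}

\begin{proof}
For a sweep, $\sum_jk_j=n(n+1)/2$. Theorem~\ref{thm:word} then gives
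\[
\|\PS\|_{\op}^2\le1-\frac{2\gGD}{n+1}\le\left(1-\frac{\gGD}{n+1}\right)^2,
\]
which is the first claim. Let $t=\tGD(1/4)$, which we may assume is finite. By Bernoulli's inequality, self-adjointness, and Lemma~\ref{lem:mixing}(a),
\[
1-2t\gGD\le(1-\gGD)^{2t}=\|\PGD^t\|_{\op}^2\le\tfrac12 .
\]
Hence $\gGD\ge1/(4t)$ and $\gamma_\sigma\ge1/(4(n+1)t)$. Now apply Lemma~\ref{lem:mixing}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Take a unit vector $f=f_0$ and put $f_\ell=\sfP_{i_\ell}f_{\ell-1}$. The vector $f_{k_j}$ lies in the range of $\sfP_j$. So the left side of~\eqref{eq:key}, Cauchy--Schwarz, and~\eqref{eq:loss} give, in turn,
\[
\|f-\sfP_jf\|^2\le\|f-f_{k_j}\|^2\le k_j\sum_{\ell=1}^{L}\|f_{\ell-1}-f_\ell\|^2=k_j\bigl(1-\|f_L\|^2\bigr).
\]
Summing over $j$ and using~\eqref{eq:dirichlet} yields $n\delta\le(1-\|f_L\|^2)\sum_jk_j$.
\end{proof}

\subsection{From Scans to Glauber}

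For the converse, it is enough that some \emph{power} of one scan contracts.

\begin{theorem}
\label{thm:power}
Suppose $\|\PS^t\|_{\op}\le1-\eta$ for some order $\sigma$, integer $t\ge1$, and $\eta>0$. Then
\[
\|\PGD\|_{\op}\le1-\frac{\eta^2}{nt}.
\]
\end{theorem}

\begin{proof}
Start from a unit vector $f$ and apply the $nt$ factors of $\PS^t$ in turn. By the right side of~\eqref{eq:key}, each application of $\sfP_j$ increases the squared distance from $f$ by at most $\|f-\sfP_jf\|^2$. Since $\|\PS^tf\|\le1-\eta$, we obtain from~\eqref{eq:dirichlet} that
\[
\eta^2\le\|f-\PS^tf\|^2\le t\sum_{j=1}^n\|f-\sfP_jf\|^2=nt\bigl(1-\langle f,\PGD f\rangle\bigr).
\]
As $\PGD$ is positive semidefinite, its norm is the supremum of $\langle f,\PGD f\rangle$ over unit vectors.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:converse}, restated]
For every order $\sigma$ and $0<\varepsilon\le1$,
\[
\tGD(\varepsilon)\le12n\,\tSS(1/4)\log\left(\frac1{\varepsilon\pi_{\min}}\right).
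\]
\end{corollary}

\begin{proof}
Let $t=\tSS(1/4)$, which we may assume is finite. Lemma~\ref{lem:mixing}(a) gives $\|\PS^t\|_{\op}\le1/\sqrt2$. Since $(1-1/\sqrt2)^2>1/12$, Theorem~\ref{thm:power} gives $\gGD\ge1/(12nt)$. Now apply Lemma~\ref{lem:mixing}(b).
\end{proof}

Theorem~\ref{thm:power} also contains the spectral form of the converse. If $\|\PS\|_{\op}\le1-\delta$ with $0<\delta\le1$, take $t=\lceil1/\delta\rceil\le2/\delta$ and $\eta=1-1/e$ to get $\|\PGD\|_{\op}\le1-\delta/(6n)$. This strengthens both parts of~\cite[Theorem 3.3]{GM}, and matches the sharp bound in~\cite{Kwon} up to a constant factor.

\section{Optimality of Results}
\label{sec:opt}

\noindent\textbf{Optimality of Theorem~\ref{thm:main}.}
We use the example of Roberts and Rosenthal~\cite{RR}, the hardcore model on the complete graph with fugacity $1$. Here $\pi$ is uniform on $\{\bm0,\bm e_1,\ldots,\bm e_n\}\subseteq\{0,1\}^n$. The operator $\sfP_j$ replaces the values of a function at $\bm0$ and $\bm e_j$ by their average, and leaves the other values alone.

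\begin{theorem}[Theorem~\ref{thm:main}, tightness]
\label{thm:tight}
For this distribution, $\tGD(1/4)\le3n$, while $\tSS(1/4)\ge(n+1)^2/160$ for every order $\sigma$.
\end{theorem}

\begin{proof}
From any state, one Glauber step lands at $\bm0$ with probability at least $1/(2n)$. Two copies of the chain can thus be coupled to merge with at least this probability at each step. Hence $d(\PGD^{3n})\le(1-\frac1{2n})^{3n}\le e^{-3/2}<1/4$.

For the scan, we may take $\PS=\sfP_n\cdots\sfP_1$ by symmetry. Let $\theta$ be $1/(n+1)$ of a full turn and let $\omega=e^{\mathrm{i}\theta}$, so that $\omega^{n+1}=1$ and $\theta^2\le40/(n+1)^2$. Define
\[
f(\bm e_j)=\omega^j\quad(1\le j\le n),\qquad f(\bm0)=\omega^{-1}=\omega^n .
\]
Then $|f|=1$ everywhere, and $|\E f|=|\omega^{-1}-1|/(n+1)\le\theta^2$.

Let $a_j$ be the value of $\sfP_j\cdots\sfP_1f$ at $\bm0$. Only $\sfP_j$ changes the value at $\bm e_j$, so
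\[
a_0=\omega^{-1},\qquad a_j=\tfrac12(a_{j-1}+\omega^j),\qquad \PS f(\bm e_j)=a_j,\qquad\PS f(\bm0)=a_n .
\]
Since $\frac12(\omega^{j-2}+\omega^j)=\omega^{j-1}\cos\theta$, the recursion can be written as
\[
a_j-\omega^{j-1}=\tfrac12(a_{j-1}-\omega^{j-2})-(1-\cos\theta)\,\omega^{j-1}.
\]
As $1-\cos\theta\le\theta^2/2$, induction gives $|a_j-\omega^{j-1}|\le\theta^2$ for $0\le j\le n$. In other words,
\[
\|\PS f-\omega^{-1}f\|_\infty\le\theta^2 .
\]
The kernel $\PS$ does not increase the sup norm, so $\|\PS^tf-\omega^{-t}f\|_\infty\le t\theta^2$ for every $t$. At $t=\tSS(1/4)\ge1$, we combine this with~\eqref{eq:sup} to get
\[
1-t\theta^2\le\|\PS^tf\|_\infty\le|\E f|+\tfrac12\le t\theta^2+\tfrac12 .
\]
Therefore $t\ge1/(4\theta^2)\ge(n+1)^2/160$.
\end{proof}

Together with Corollary~\ref{cor:main}, this completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Optimality of the Gap Comparison.}
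In the same example, $g=f-\E f$ satisfies $\E|g|^2\le1$ and $|\PS g|\ge1-2\theta^2$ everywhere. Splitting $g$ into real and imaginary parts shows that $\gamma_\sigma\le2\theta^2=O(1/n^2)$. On the other hand, the proof of Corollary~\ref{cor:main} gives $\gGD\ge1/(4\tGD(1/4))\ge1/(12n)$. So the bound $\gamma_\sigma\ge\gGD/(n+1)$ is sharp up to a constant factor.

\medskip\noindent\textbf{Optimality of Theorem~\ref{thm:converse}.}
Let $n\ge2$ and let $\pi$ be uniform on $\{\bm0,\bm e_1\}\subseteq\{0,1\}^n$. Then $\pi_{\min}=1/2$, and any single sweep produces an exact sample. Glauber dynamics must wait until it selects the first site, so $d(\PGD^t)=\frac12(1-1/n)^t\ge\frac12e^{-2t/n}$. Hence $\tGD(\varepsilon)\ge\frac n2\log(1/(2\varepsilon))$, which matches Theorem~\ref{thm:converse} up to a constant factor for all $\varepsilon\le1/4$.

\end{document}
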